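\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\bb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\hth}{\hat\theta}

\title{On the Limit Law for Eigenvalue Rigidity\\ of the Jacobi $\beta$-Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the largest deviation of the eigenvalues of the Jacobi $\beta$-ensemble from their classical locations. For every $\beta>0$, the rescaled deviation minus $\sqrt{2/\beta}\,(\log N-\frac34\log\log N)$ converges to a Gumbel variable shifted by the logarithm of the sum of two critical Gaussian multiplicative chaos masses. The maximum is taken over the whole spectrum, hard edges included. The proof uses a maximum principle to couple the Jacobi ensemble, eigenvalue by eigenvalue, with the circular ensemble.
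\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

The Jacobi $\beta$-ensemble is the law of $N$ points $-1<\lambda_1<\dots<\lambda_N<1$ with density
\begin{equation}\label{density}
\frac1{Z_N}\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_{j=1}^N(1-\lambda_j)^a(1+\lambda_j)^be^{t(\lambda_j)}.
\end{equation}
Throughout, $\beta>0$, $a,b>-1$ and the real function $t\in C^2[-1,1]$ are fixed. The case $\beta=2$, $t=0$ is the Jacobi unitary ensemble (JUE). It describes ratios of complex Wishart matrices and, for $a,b\in\{\pm\frac12\}$, Haar orthogonal and symplectic matrices. Killip and Nenciu \cite{KN} gave a matrix model for $t=0$ and every $\beta$.

The empirical measure converges to the arcsine law, with distribution function $F(x)=1-\frac1\pi\arccos x$. The classical locations and the rescaled deviations from them are
\[
\kappa_j=-\cos\hth_j,\qquad \hth_j=\frac{\pi(j-\frac12)}N,\qquad
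\Delta_j=\frac{N(\lambda_j-\kappa_j)}{\sqrt{1-\kappa_j^2}} .
\]
The global rigidity problem asks for the size of $\max_j|\Delta_j|$. Dai and Lu \cite{DL} showed that, for $\beta=2$ and analytic $t$,
\begin{equation}\label{DL}
\max_j|\Delta_j|=(1+o(1))\log N\quad\text{in probability}.
\end{equation}
First-order results of this kind are also known for one-cut unitary ensembles with soft edges \cite{CFLW}, for Wigner matrices and $\beta$-ensembles \cite{BLZ}, and for the Laguerre unitary ensemble \cite{LY}. Augeri and Zeitouni \cite{AZ} reached the second order, with error $o(\log\log N)$, for the modulus of the characteristic polynomial in the bulk of a class of tridiagonal models containing the Gaussian $\beta$-ensemble.

More is known for the circular $\beta$-ensemble (C$\beta$E), following the conjecture of Fyodorov, Hiary and Keating \cite{FHK}. Put
\[
m_N=\sqrt{2/\beta}\,\Big(\log N-\frac34\log\log N\Big),\qquad \gamma=\sqrt{2\beta}.
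\]
Chhaibi, Madaule and Najnudel \cite{CMN} proved that the maxima of the real and imaginary parts of the log-characteristic polynomial are tight around $m_N$. Paquette and Zeitouni \cite{PZ} proved convergence in law. Lambert, Najnudel, Paquette and Zeitouni \cite{LNPZ} identified the random shift in the limit with critical Gaussian multiplicative chaos. These works rely on rotation invariant Verblunsky coefficients, which \eqref{density} does not have. To our knowledge, nothing beyond the first order was known for \eqref{density}. We obtain the limit law.

\subsection{Main Results}

Let $X^J$ be the centered Gaussian field on $(0,\pi)$ with covariance $\beta^{-1}\Sigma$, where
\[
\Sigma(\theta,u)=\log\frac{\sin\frac{\theta+u}2}{|\sin\frac{\theta-u}2|}=2\sum_{k\ge1}\frac{\sin k\theta\sin ku}k .
\]
With $X^J_\eta$ its mollification at scale $\eta$, the critical chaos measures of $\pm X^J$ are
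\begin{equation}\label{chaos}
\mu_J^\pm(d\theta)=\lim_{\eta\to0}\sqrt{\log(1/\eta)}\,
\exp\Big(\pm\gamma X^J_\eta(\theta)-\frac{\gamma^2}2\EE X^J_\eta(\theta)^2\Big)d\theta .
\end{equation}
The parameters $a,b,t$ enter only through the bounded continuous function
\[
\bb(\theta)=\frac{(2b+1-\frac\beta2)(\pi-\theta)-(2a+1-\frac\beta2)\theta}{2\beta}
+\frac1{\pi\beta}\int_0^\pi\Sigma(\theta,u)\,t'(-\cos u)\sin u\,du .
\]
Set
\[
Z^\pm=\int_0^\pi e^{\pm\gamma\bb(\theta)}\sin\theta\,\mu_J^\pm(d\theta).
\]
The first result concerns the counting function $h_N(x)=\pi(\#\{j:\lambda_j\le x\}-NF(x))$.

\begin{theorem}\label{thm:count}
Almost surely $0<Z^\pm<\infty$. There is $c_\beta>0$, depending only on $\beta$, such that for all $x,y\in\mathbb R$,
\[
\lim_{N\to\infty}\PP\Big(\sup_{[-1,1]}(-h_N)\le m_N+\tfrac\pi2+x,\ \ \sup_{[-1,1]}h_N\le m_N+\tfrac\pi2+y\Big)=\mathcal P(x,y),
\]
where $\mathcal P(x,y)=\EE\exp\big(-c_\beta(e^{-\gamma x}Z^++e^{-\gamma y}Z^-)\big)$.
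\end{theorem}

The main result is the limit law for rigidity.

\begin{theorem}\label{thm:main}
For all $x,y\in\mathbb R$,
\[
\lim_{N\to\infty}\PP\Big(\max_j\Delta_j\le m_N+x,\ \ \max_j(-\Delta_j)\le m_N+y\Big)=\mathcal P(x,y).
\]
In particular, with $\Xi$ a standard Gumbel variable independent of $X^J$,
\[
N\max_{1\le j\le N}\frac{|\lambda_j-\kappa_j|}{\sqrt{1-\kappa_j^2}}-\sqrt{\frac2\beta}\Big(\log N-\frac34\log\log N\Big)
\ \xrightarrow{\ d\ }\ \frac{\Xi+\log(Z^++Z^-)+\log c_\beta}{\sqrt{2\beta}} .
\]
\end{theorem}

\begin{remark}
For $\beta=2$ this replaces the $o(\log N)$ error in \eqref{DL} by $-\frac34\log\log N$ plus a term that converges in law. As for the circular ensemble, the constant $c_\beta$ is not explicit. We have no closed formula for the law of $Z^++Z^-$.
\end{remark}

\begin{remark}
The proof transfers the results of \cite{PZ} and of the preprint \cite{LNPZ}, which are stated in Appendix \ref{app}. Given the remaining points and some auxiliary Gaussian variables, the C$\beta$E points on a half circle form exactly a Jacobi ensemble in a random potential. A maximum principle shows that this potential only shifts the points by a continuous function. The same coupling handles the edges and gives the joint law of the largest deviations to the right and to the left, which is not contained in \cite{PZ}.

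Several tools are borrowed. The log-supermodularity of ordered log-gases is noted in \cite{BKM}. Smooth changes of variables go back to Johansson \cite{Joh}, and were used to compare ensembles in \cite{BFG,Sh2}. Gaussian linearization of a smooth pair interaction appears in \cite{Sh1}. Our a priori bounds build on Killip's phase analysis \cite{Kil}. A dynamical coupling was used in \cite{BLZ} to compare the maxima of Gaussian-divisible and Gaussian Wigner matrices. The edge argument adapts a standard symmetry argument for the Gaussian free field.
\end{remark}

\paragraph{Organization of the paper}
Section \ref{sec:prelim} contains preliminary estimates. Section \ref{sec:comp} compares Jacobi ensembles with different potentials, and Section \ref{sec:couple} constructs the coupling with the C$\beta$E. Section \ref{sec:circle} determines the two-sided extremes of the C$\beta$E. The main theorems are proved in Section \ref{sec:rigid}.

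\section{Preliminary Estimates}\label{sec:prelim}

\subsection{Notation and Changes of Variables}

We write w.h.p.\ for ``with probability tending to one''. The constants $C,c>0$ may change from line to line. Put
\[
I_\epsilon=[\epsilon,\pi-\epsilon],\qquad L=(\log N)^4,\qquad \delta=N^{-1/1000}.
\]
Write $\lambda_j=-\cos\theta_j$ and $\xi_j=N(\theta_j-\hth_j)$. For $V:(0,\pi)\to[-\infty,\infty)$, let $\PP_V$ be the law on $0<\theta_1<\dots<\theta_N<\pi$ with density proportional to
\[
\prod_{j<k}|\cos\theta_j-\cos\theta_k|^\beta\prod_j(\sin\theta_j)^{\beta/2}e^{V(\theta_j)},
\]
whenever this can be normalized. Then \eqref{density} is $\PP_{V_*}$, where
\[
V_*(u)=(2b+1-\tfrac\beta2)\log\sin\tfrac u2+(2a+1-\tfrac\beta2)\log\cos\tfrac u2+t(-\cos u).
\]
The law $\PP_0$ is the case $t=0$, $a=b=\frac\beta4-\frac12$.

On $\T=\mathbb R/2\pi\mathbb Z$, let $\langle f,g\rangle=\int_\T fg$, let $|D|$ be the Fourier multiplier $|k|$, and let $\mathsf H^s$ be the Sobolev space. The inverse of $|D|$ on odd functions is $\G f(\theta)=\frac1\pi\int_0^\pi\Sigma(\theta,u)f(u)du$. We have
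\begin{equation}\label{green}
\G[\cot\tfrac u2]=\pi-\theta,\qquad \G[\tan\tfrac u2]=\theta,\qquad \G[1/\sin u]=\tfrac\pi2,
\end{equation}
so $\bb=\beta^{-1}\G V_*'$. From $\Sigma=\frac12\log(1+\sin\theta\sin u/\sin^2\frac{\theta-u}2)$ we get $\Sigma\ge0$ and
\begin{equation}\label{green2}
\Sigma(\theta,u)\le8\sin u/\sin\theta\qquad\text{if }\sin u\le\tfrac12\sin\theta .
\end{equation}

To $n$ points $\vartheta_k\in\T$ we attach the field $H(\theta)=\sum_k\operatorname{Im}\log(1-e^{i(\theta-\vartheta_k)})$, where the $k$th term is $0$ at $\theta=\vartheta_k$. It has mean zero, and $H'=\frac n2-\pi\sum_k\delta_{\vartheta_k}$. Hence
\begin{equation}\label{parts}
\sum_k\phi(\vartheta_k)-\frac n{2\pi}\int_\T\phi=\frac1\pi\langle H,\phi'\rangle
\end{equation}
for piecewise smooth $\phi$ whose jumps avoid the points, with $\phi'$ the distributional derivative. For ordered points, $H(\vartheta_k)$ equals $\frac n2\vartheta_k-\pi k$ minus the average of these numbers over $k$. A Jacobi configuration is viewed as the $n=2N$ points $\pm\theta_j$, and then $H(\theta_j)=\xi_j$.

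For a smooth real $f$ on $\T$, put
\[
T_f(u)=u+\frac2nf(u),\qquad \Theta(u,v)=\log\frac{\sin\frac12(T_fu-T_fv)}{\sin\frac12(u-v)} .
\]

\begin{lemma}\label{lem:theta}
If $\|f\|_{C^3}\le n^{1/20}$ and $\|H\|_\infty\le n^{1/10}$, then, with errors $O(n^{-1/2})$,
\begin{gather*}
\sum_l\partial_1\Theta(u,\vartheta_l)\approx-|D|f(u),\qquad \sum_k\log T_f'(\vartheta_k)\approx0,\\
\frac12\sum_{k,l}\Theta(\vartheta_k,\vartheta_l)\approx-\frac1\pi\langle H,|D|f\rangle-\frac1{2\pi}\langle f,|D|f\rangle .
\end{gather*}
\end{lemma}

\begin{proof}
Let $K_f(u,v)=(f(u)-f(v))\cot\frac{u-v}2$, which is smooth on $\T^2$. Taylor's formula gives
\[
\Theta=\frac{K_f}n-\frac{(f(u)-f(v))^2}{2n^2\sin^2\frac{u-v}2}+O\Big(\frac{\|f\|_{C^1}^3}{n^3}\Big),\qquad
\partial_1\Theta=\frac{\partial_1K_f}n+O\Big(\frac{\|f\|_{C^2}^2}{n^2}\Big).
\]
By Fourier series, $\iint K_f=0$, $\ \partial_u\int K_f\,dv=-2\pi|D|f(u)$, and
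\[
\iint\frac{(f(u)-f(v))^2}{\sin^2\frac{u-v}2}\,du\,dv=8\pi\langle f,|D|f\rangle .
\]
Apply \eqref{parts} in each variable. Every term not displayed in the statement is at most $Cn^{-1}(1+\|H\|_\infty+\|f\|_{C^3})^3$.
\end{proof}

\subsection{A Monotone Coupling}

The \emph{quantile construction} builds a random vector from independent uniform variables $u_1,\dots,u_d$. Its $k$th coordinate is the $u_k$-quantile of the conditional law given the earlier coordinates. The construction commutes with increasing changes of the individual coordinates.

\begin{lemma}\label{lem:holley}
Let $e^E,e^{E'}$ be $C^1$ probability densities on open convex sets $\Omega,\Omega'\subset\mathbb R^d$. Assume that $x\wedge x'\in\Omega$ and $x\vee x'\in\Omega'$ for all $x\in\Omega$, $x'\in\Omega'$. Assume also that
\[
\partial_jE(z)\le\partial_jE'(z')\qquad\text{whenever }z\in\Omega,\ z'\in\Omega',\ z\le z',\ z_j=z_j' .
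\]
Then the quantile constructions from the same uniform variables satisfy $x\le x'$ coordinatewise.
\end{lemma}

\begin{proof}
Let $v=(x-x')_+$. Integrating the hypothesis along $z=x\wedge x'+sv$ and $z'=x'+sv$, for $0\le s\le1$, gives
\[
E(x)+E'(x')\le E(x\wedge x')+E'(x\vee x').
\]
By the Holley--Preston theorem \cite{Pre}, this inequality implies stochastic domination. It is inherited by the conditional densities given ordered values of the first $k$ coordinates. So the conditional laws of the next coordinate are ordered, and we conclude by induction on $k$.
\end{proof}

\subsection{A Priori Bounds for the Jacobi Ensemble}

\begin{proposition}\label{prop:apriori}
For the ensemble \eqref{density}, each of the following holds w.h.p.
\begin{itemize}
\item[(a)] $\max_j|\xi_j|\le C\log N$.
\item[(b)] $|\xi_j|\le(1-c')m_N$ whenever $\min(j,N+1-j)\le N^{1-c}$. Here $c\in(0,1)$ is arbitrary and $c'>0$ depends on $c$.
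\item[(c)] $\xi_j\le C\log\log N$ and $\xi_{N+1-j}\ge-C\log\log N$ for all $j\le(\log N)^3$.
\end{itemize}
\end{proposition}

\begin{proof}
With $\tau=2\|t'\|_\infty$ we have $-\frac\tau{1-\lambda}\le t'\le\frac\tau{1+\lambda}$. By Lemma \ref{lem:holley} in the variables $\lambda_j$, the ensemble lies stochastically between those with parameters $(a+\tau,b,0)$ and $(a,b+\tau,0)$. So we may assume $t=0$. By reflection it suffices to treat the left edge in (b) and (c).

Take $\alpha_k$ and $\Psi_k$ from Theorem \ref{thm:KN}, and put $S_k(\theta)=\Psi_k(\theta)-(k+1)\theta$. As $\Psi_{2N-1}$ is increasing, for $x>0$,
\begin{equation}\label{event}
\pm\xi_j>x\quad\Longrightarrow\quad\mp S_{2N-1}(\hth_j\pm x/N)>2x .
\end{equation}
The increments $\Upsilon_k=S_{k+1}-S_k$ satisfy $|\Upsilon_k|\le\pi|\alpha_k|$ and
\[
\Upsilon_k=2\alpha_k\sin\Psi_k+\alpha_k^2\sin2\Psi_k+O(|\alpha_k|^3).
\]
For $k\ge1$, the Beta laws give $\EE\alpha_k=(c_1+(-1)^kc_2)/k+O(k^{-2})$ with real $c_1,c_2$. They also give $\EE\alpha_k^2=\frac2{\beta k}+O(k^{-2})$ and $\EE|\alpha_k|^p=O_p(k^{-p/2})$. Let $\EE_k$ denote conditioning on $\alpha_0,\dots,\alpha_{k-1}$. For fixed real $s$ there are then constants $C_i\in\mathbb C$ with
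\begin{equation}\label{mgf}
\log\EE_ke^{s\Upsilon_k}=\frac{2s^2}{\beta k}+\frac1k\operatorname{Re}\Big(C_1e^{i\Psi_k}+C_2(-1)^ke^{i\Psi_k}+C_3e^{2i\Psi_k}\Big)+O(k^{-3/2}).
\end{equation}
In particular, $\EE_ke^{\pm(S_l-S_k)}\le C\big(\frac{l+1}{k+1}\big)^C$ for $0\le k\le l$. Taking $k=0$ and a union bound in \eqref{event} proves (a).

For (c), let $\theta=\hth_j+x/N$ and $k=\lfloor1/\theta\rfloor$. Since $\Psi_k\ge0$, we have $S_k\ge-2$. Hence $\PP(\xi_j>x)\le C(N\theta)^Ce^{-2x}$, and a union bound proves (c).

For (b), let $x=(1-c')m_N$ and $\theta=\hth_j\pm x/N\in(0,4N^{-c}]$. Fix a small $\epsilon>0$. Let $k_0=\lfloor N^{-\epsilon}/\theta\rfloor$ and $k_1=\lceil N^\epsilon/\theta\rceil$, both capped at $2N-1$.

\emph{Steps before $k_0$.} Let $R_s$ be the increasing map of $\mathbb R$ that fixes $\pi\mathbb Z$ and multiplies $\tan(\psi/2)$ by $e^s$. These maps form a group, $R_s$ is $e^{|s|}$-Lipschitz, and $|R_s\psi-\psi|\le\pi$. The recursion reads
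\[
\Psi_{k+1}=R_{y_k}\Psi_k+\theta,\qquad y_k=\log\frac{1+\alpha_k}{1-\alpha_k}.
\]
The $y_k$ are independent, with mean and variance $O(1/(k+1))$. Cut $[0,2N-1]$ at the powers of $N^{\epsilon_1}$, where $\epsilon_1$ is a small multiple of $\epsilon$. By Kolmogorov's inequality, w.h.p.\ the partial sums $\sigma_k=\sum_{k'\le i<k}y_i$ in every range $[k',k'']$ satisfy $|\sigma_k|\le\epsilon\log N$. On this event $R_{-\sigma_k}\Psi_k$ grows by at most $\theta N^\epsilon$ per step. So, before time $k_0$, the phase grows by at most $1+\pi$ in each range. Thus $|S_{k_0}|\le C_\epsilon$ on a single event that does not depend on $\theta$.

\emph{Steps after $k_1$.} Cut these into blocks of length $l_0=\lceil N^{\epsilon/2}/\theta\rceil$. In a block starting at $k$, Burkholder's inequality gives
\[
\|S_l-S_k\|_{L^p}\le C_p\sqrt{l_0/k}\le C_pN^{-\epsilon/4}.
\]
Taking $p$ large, all these differences are at most $N^{-\epsilon/8}$ outside an event of probability $N^{-2}$. On the complement, the oscillating terms in \eqref{mgf} sum over the block to
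\[
O\Big(\frac1{k\theta}+\frac{l_0}kN^{-\epsilon/8}+\frac{l_0^2}{k^2}\Big)=O\Big(\frac{l_0}kN^{-\epsilon/8}\Big).
\]
Their sum over all blocks is therefore $o(1)$.

Now take $s=\pm\sqrt{\beta/2}$. The steps between $k_0$ and $k_1$ contribute at most $C\epsilon\log N$ to the sum of \eqref{mgf}. So, on the above events, the sum of \eqref{mgf} over $k\ge k_0$ is at most $(1+C\epsilon)\log N$. Markov's inequality for the exponential martingale bounds the probability of \eqref{event}, on these events, by $N^{-1+2c'+C\epsilon+o(1)}$. Choose $2c'+C\epsilon<c$ and sum over $j\le N^{1-c}$.
\end{proof}

\subsection{Smooth Shifts of the Field}

We treat two cases together. For the C$\beta$E with $n$ points, set $(f,g)_*=\frac\beta\pi\langle f,|D|g\rangle$. For $\PP_0$, set $(f,g)_*=\frac\beta{2\pi}\langle f,|D|g\rangle$ and use odd functions only. In both cases $\|H\|_\infty\le C\log n$ w.h.p., by Theorem \ref{thm:PZ}(i) and Proposition \ref{prop:apriori}(a). Let $\mathcal R=\{\|H\|_\infty\le n^{1/10}\}$. Let $X$ be the centered Gaussian field on $\T$ with covariance $-\beta^{-1}\log|2\sin\frac{\theta-u}2|$.

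\begin{lemma}\label{lem:CM}
\begin{itemize}
\item[(a)] Uniformly over mean-zero $f$ with $\|f\|_{C^3}\le n^{1/20}$ and over measurable $0\le\Phi\le1$,
\[
\EE\big[\Phi\one_{\mathcal R}\,e^{(H,f)_*-\frac12(f,f)_*}\big]=\EE[\Phi\circ T_{-f}^{-1}]+o(1).
\]
On $\mathcal R$, the map $T_{-f}^{-1}$ changes each value $H(\vartheta_k)$ by $f(\vartheta_k)+o(1)$.
\item[(b)] $(H,f)_*/(f,f)_*^{1/2}$ tends to a standard normal law, uniformly over nonzero mean-zero trigonometric polynomials $f$ of degree at most $n^{1/100}$.
\item[(c)] $H$ converges in law in $\mathsf H^{-1/4}$. The limit is $X$ for the C$\beta$E, and the odd extension of $X^J$ for $\PP_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Under the change of variables $T_{-f}$, the C$\beta$E density is multiplied by the exponential of
\[
\frac\beta2\sum_{k,l}\Theta(\vartheta_k,\vartheta_l)+\Big(1-\frac\beta2\Big)\sum_k\log T_{-f}'(\vartheta_k),
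\]
where $\Theta$ is built from $-f$. For $\PP_0$ the exponent is half of this. By Lemma \ref{lem:theta}, on $\mathcal R$ the exponent equals $(H,f)_*-\frac12(f,f)_*+o(1)$. The last sentence of (a) follows from the formula for $H(\vartheta_k)$ and \eqref{parts}. It shows that the transformed configuration lies in $\mathcal R$ w.h.p., which completes (a).

A polynomial as in (b) with $(f,f)_*=1$ has $\|f\|_{C^3}\le Cn^{3/100}$. So (a), applied to $\Phi=1$ and multiples of $f$, gives (b). It also bounds the Fourier coefficients: $\EE[|\hat H_k|^2\one_{\mathcal R}]\le C/|k|$ for $|k|\le n^{1/100}$. The higher modes contribute at most $Cn^{-1/400}\|H\|_\infty^2$ to $\|H\|^2_{\mathsf H^{-1/8}}$. Hence $H$ is tight in $\mathsf H^{-1/4}$, and (b) identifies the limit.
\end{proof}

\section{A Maximum Principle for Jacobi Ensembles}\label{sec:comp}

The next result shows that a change of potential acts as a shift, uniformly over the eigenvalues away from the edges. No regularity of $V$ is required near the edges.

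\begin{proposition}\label{prop:comp}
Let $N$ be large. Suppose that $V$ is $C^2$ on $I_\delta$, and that on this interval
\begin{equation}\label{hyp}
|V'(u)|\le L/\sin u,\qquad |V''(u)|\le L/\sin^2u .
\end{equation}
Put $g_V=\beta^{-1}\G[V'\one_{I_\delta}]$. There is a coupling of $\theta\sim\PP_V$ and $\theta^0\sim\PP_0$ such that
\[
|\xi_j-\xi_j^0-g_V(\hth_j)|\le\delta^{1/3}\qquad\text{whenever }\hth_j\in I_{\sqrt\delta},
\]
outside an event of probability at most $\PP_V(\max|\xi_j|>L)+\PP_0(\max|\xi_j|>L)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The shift and the barrier.} Let $g$ be the odd extension of $g_V$, convolved with an even mollifier at scale $\delta^6$. By \eqref{green} and \eqref{hyp}, $\|g\|_\infty\le CL$ and $\|g_V'\|_{L^2}\le CL/\delta$. Therefore
\[
\|g-g_V\|_\infty\le\delta,\qquad\text{and}\qquad\big|\beta|D|g-V'\big|\le\delta^3\ \text{ on }I_{3\delta/2}.
\]
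With $q=1-\delta^5$, define the barrier
\[
B(u)=\delta\sin u+L^2\delta\sum_{k\text{ odd}}q^k\sin ku
=\delta\sin u+\frac{L^2\delta\,q(1+q^2)\sin u}{(1-q^2)^2+4q^2\sin^2u}.
\]
We have
\[
\sum_{k\text{ odd}}kq^k\sin ku=\tfrac12q(1-q^2)\sin u\,\big(|1-qe^{iu}|^{-4}+|1+qe^{iu}|^{-4}\big).
\]
So $B\ge\delta\sin u$ and $|D|B\ge\delta\sin u$ on $(0,\pi)$. Also $B\ge cL^2$ on $I_{\delta^5}\setminus I_{2\delta}$, and $B\le CL^2\sqrt\delta$ on $I_{\sqrt\delta}$. Finally, $\|g\pm B\|_{C^3}\le\delta^{-21}$. Let $T_\pm=\mathrm{id}+(g\pm B)/N$. These are odd diffeomorphisms that fix $0$ and $\pi$.

\textbf{Step 2: The coupling.} Put $L'=L^{3/2}$. Condition $\PP_V$ on the box $\{|\xi_k-g(\hth_k)|<L'\text{ for all }k\}$, and $\PP_0$ on the box $\{|\xi_k^0|<L'\text{ for all }k\}$. Each box contains $\{\max|\xi_k|\le L\}$, so the conditioning costs at most the stated probability.

Call $k$ \emph{inner} if $\hth_k\in I_{2\delta}$, and \emph{outer} otherwise. Sample the outer coordinates of the two systems independently. Given these, sample the inner coordinates by the quantile construction, using the same uniform variables for both systems. We claim that
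\begin{equation}\label{sandwich}
T_-(\theta_j^0)\le\theta_j\le T_+(\theta_j^0)\qquad\text{for all inner }j .
\end{equation}
For $\hth_j\in I_{\sqrt\delta}$ this gives $|\xi_j-\xi_j^0-g(\hth_j)|\le CL^2\sqrt\delta$, and hence the proposition. We prove the upper bound in \eqref{sandwich}. The lower bound follows by reversing all inequalities.

\textbf{Step 3: The domains are ordered.} Put $z=T_+^{-1}(\theta)$ and $z'=\theta^0$. Throughout the box,
\[
N(z_k-\hth_k)=\xi_k-g(\hth_k)-B(\hth_k)+O(N^{-1/2}).
\]
This has three consequences.
\begin{itemize}
\item For inner $k$, each endpoint of the interval allowed for $z_k$ lies below the corresponding endpoint for $z_k'$, because $B(\hth_k)\ge\delta^2$.
\item For outer $k$ with $\hth_k\in I_{\delta^5}$, we have $z_k<z_k'$, because $B(\hth_k)>3L'$.
\item The remaining $O(N\delta^5)$ indices satisfy $z_k\le z_k'+3L'/N$.
\end{itemize}
Given the outer coordinates, the inner ones are increasing, lie in their intervals, and lie between the two adjacent outer points. By the first two facts, these domains satisfy the hypothesis of Lemma \ref{lem:holley}.

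\textbf{Step 4: The forces are ordered.} Let $E,E'$ be the conditional log-densities of the inner coordinates of $z,z'$. Then $\partial_jE'(z')=\mathsf f_j(z')$, where
\[
\mathsf f_j(z)=\frac\beta2\cot z_j+\beta\sum_{k\ne j}\frac{\sin z_j}{\cos z_k-\cos z_j}.
\]
This is the sum of $\frac\beta2\cot\frac{z_j-v}2$ over the $2N-1$ other points $v$ of the configuration $\pm z$. With $\Theta$ built from $f=g+B$, Lemma \ref{lem:theta} gives
\begin{align*}
\partial_jE(z)-\mathsf f_j(z)
&=\beta\sum_{v\ne z_j}\partial_1\Theta(z_j,v)+T_+'(z_j)V'(T_+z_j)+\frac{T_+''(z_j)}{T_+'(z_j)}\\
&=-\beta|D|(g+B)(z_j)+V'(z_j)+O(N^{-1/2})\ \le\ -c\delta^2 .
\end{align*}
Suppose now that $z\le z'$ on the inner coordinates and that $z_j=z_j'$. Each summand of $\mathsf f_j$ is increasing in $z_k$ on either side of $z_j$. For the indices of the third kind in Step 3, its derivative in $z_k$ is $O(\delta^{-2})$. Hence
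\[
\mathsf f_j(z)\le\mathsf f_j(z')+CN\delta^5\cdot\frac{L'}N\cdot\delta^{-2}=\mathsf f_j(z')+o(\delta^2).
\]
So $\partial_jE(z)\le\partial_jE'(z')$. Lemma \ref{lem:holley} gives $z\le z'$ on the inner coordinates, which is the upper bound in \eqref{sandwich}.
\end{proof}

\section{Coupling with the Circular Ensemble}\label{sec:couple}

For $u\in(0,\pi)$ and $|v|\le\pi$, put $w_u(v)=\big(4\sin^2\frac{u+|v|}2\big)^{-1}$. Define
\[
\mathcal AH=\pi^{-1}\G\big[u\mapsto\langle H,w_u\rangle\big].
\]
We have $\|w_u\|_{L^2}\le C(\sin u)^{-3/2}$ and $\|w_u'\|_{L^2}\le C(\sin u)^{-5/2}$, so $\|w_u\|_{\mathsf H^{1/4}}\le C(\sin u)^{-7/4}$. By \eqref{green2}, $\mathcal A$ is continuous from $\mathsf H^{-1/4}$ to $C(0,\pi)$, the latter with locally uniform convergence.

\begin{proposition}\label{prop:couple}
Let $n=2N+2\lceil(\log N)^2\rceil$. One probability space carries the following objects:
\begin{itemize}
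\item a C$\beta$E $0<\vartheta_1<\dots<\vartheta_n<2\pi$, with field $H$;
\item a continuous centered Gaussian process $G$ on $(0,\pi)$, independent of $\vartheta$, whose law does not depend on $N$;
\item samples $\theta\sim\PP_{V_*}$ and $\theta^0\sim\PP_0$, the latter with field $H^0$;
\item a $\sigma$-field $\F$ independent of $\theta^0$, and an $\F$-measurable function $U$.
\end{itemize}
With $g_N=\mathcal AH+G$, they have the following properties.
\begin{itemize}
\item[(i)] W.h.p., for all $j$ with $\hth_j\in I_{\sqrt\delta}$, we have $|\vartheta_j-\hth_j|\le L/N$ and
\[
H(\vartheta_j)=\xi_j^0+g_N(\hth_j)+O(\delta^{1/3}),\qquad \xi_j=\xi_j^0+\bb(\hth_j)+O(\delta^{1/3}).
\]
\item[(ii)] $\int_0^\pi(H-H^0-g_N)\phi\to0$ in probability for every $\phi\in C_c^\infty(0,\pi)$.
\item[(iii)] W.h.p., $U=g_N-H(0)+O(\delta^{1/3})$ on $I_{\sqrt\delta}$, and $H-H(0)$ agrees on $(\pi,2\pi)$ with an $\F$-measurable function.
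\item[(iv)] For large $N$, every $u\in I_{\sqrt\delta}$ and both signs, $\PP\big(\pm(U(u)-U(\frac\pi2))\ge-1\big)\ge\frac13$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\ell(u)=-H(0)-(\frac n2-N)u$. From the formula for $H'$,
\begin{equation}\label{relabel}
N(\vartheta_j-\hth_j)=H(\vartheta_j)+\ell(\vartheta_j)\qquad(j\le N).
\end{equation}
The number of points in $(0,\pi)$ is $N+r$, where $r=\frac n2-N-(H(\pi)-H(0))/\pi$. W.h.p.\ $\|H\|_\infty\le C\log N$. In that case $1\le r\le2(\log N)^2$, and \eqref{relabel} is $O((\log N)^2)$. In particular $\pi-L/N<\vartheta_{N+1}<\pi$.

\textbf{Step 1: An exact mixture.} Let $\rho(u)=\tan(\frac\pi4-\frac u2)\in(-1,1)$. For $u,v\in(0,\pi)$,
\begin{gather*}
|e^{iu}-e^{iv}|=\frac{|\cos u-\cos v|}{\sin\frac{u+v}2},\\
-\log\sin\frac{u+v}2=\sum_{k\ge1}\frac{\rho(u)^k\rho(v)^k}k+\frac12\log(1+\rho(u)^2)+\frac12\log(1+\rho(v)^2).
\end{gather*}
Put $p_k=\sqrt{\beta/k}\sum_{j\le N}\rho(\vartheta_j)^k$ on $\{\vartheta_{N+1}<\pi\}$, and $p_k=0$ otherwise. On that event, the conditional density of $\vartheta_1,\dots,\vartheta_N$ given the other points is proportional to the density of $\PP_0$ times
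\[
e^{\frac12\sum_kp_k^2}\prod_{j\le N}\Big[(1+\rho(\vartheta_j)^2)^{\beta N/2}\,\one_{\vartheta_j<\vartheta_{N+1}}\prod_{l>N}\Big|\sin\frac{\vartheta_j-\vartheta_l}2\Big|^\beta\Big].
\]
Let $\mathcal N_k$ be independent standard normal variables, independent of $\vartheta$. Put $Y_k=\mathcal N_k+p_k$ and $\F=\sigma(Y,\vartheta_{N+1},\dots,\vartheta_n)$. Given $\vartheta$, the law of $Y$ has density $\exp(\sum Y_kp_k-\frac12\sum p_k^2)$ with respect to the law of $\mathcal N$. The quadratic terms cancel in Bayes' formula. So, on $\{\vartheta_{N+1}<\pi\}$, the law of $(\vartheta_1,\dots,\vartheta_N)$ given $\F$ is exactly $\PP_V$, where
\[
V(u)=\sum_k\sqrt{\beta/k}\,Y_k\rho(u)^k+\frac{\beta N}2\log(1+\rho(u)^2)+\beta\sum_{l>N}\log\Big|\sin\frac{u-\vartheta_l}2\Big|
\]
for $u<\vartheta_{N+1}$, and $V=-\infty$ otherwise.

\textbf{Step 2: The potential.} Let $\Gamma(u)=\partial_u\sum_k\sqrt{\beta/k}\,\mathcal N_k\rho(u)^k$. Substituting $Y=\mathcal N+p$ gives
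\[
V'(u)=\Gamma(u)-\frac\beta2\sum_{j\le N}\cot\frac{u+\vartheta_j}2+\frac\beta2\sum_{l>N}\cot\frac{u-\vartheta_l}2 .
\]
Apply \eqref{parts} to $\phi(v)=-\frac12\operatorname{sgn}(v)\cot\frac{u+|v|}2$ on $(-\pi,\pi)$. This function is odd. Its derivative is $w_u$, apart from jumps $-\cot\frac u2$ at $0$ and $-\tan\frac u2$ at $\pi$. We get
\begin{equation}\label{force}
V'(u)=\Gamma(u)+\frac\beta\pi\Big(\langle H,w_u\rangle-H(0)\cot\frac u2-H(\pi)\tan\frac u2\Big)
+\beta\sum_{l=N+1}^{N+r}\frac{\sin u}{\cos\vartheta_l-\cos u}.
\end{equation}
The process $\Gamma$ has covariance $\beta/(4\sin^2\frac{u+v}2)$, so $\EE|\Gamma^{(i)}(u)|^2\le C_i(\sin u)^{-2-2i}$. Use Sobolev's inequality on each of the $O(\log N)$ dyadic pieces of $I_\delta$, and then Markov's inequality. W.h.p.\ this gives $|\Gamma|\sin u+|\Gamma'|\sin^2u\le(\log N)^2$ on $I_\delta$. It now follows from \eqref{force} that $V$ satisfies \eqref{hyp} w.h.p.

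On $I_\delta$, the last term in \eqref{force} is $-\beta r\tan\frac u2+O(N^{-1/2})$. Moreover $-H(0)=\ell(0)$ and $-H(\pi)-\pi r=\ell(\pi)$. Put $G=\beta^{-1}\G\Gamma$. Then \eqref{green} gives, w.h.p.,
\begin{equation}\label{gV}
g_V=g_N+\ell+O(\delta^{1/3})\qquad\text{on }I_{\sqrt\delta}.
\end{equation}
Here \eqref{green2} bounds the error from the cutoff $\one_{I_\delta}$ by
\[
C\delta^{-1/2}\int_{(0,\pi)\setminus I_\delta}(|\Gamma(u)|\sin u+L)\,du,
\]
whose expectation is $O(L\sqrt\delta)$.

\textbf{Step 3: The coupling.} Apply Proposition \ref{prop:comp} conditionally on $\F$. If $\vartheta_{N+1}\ge\pi$ or \eqref{hyp} fails, sample $\theta^0$ independently instead. The conditional law of $\theta^0$ is always $\PP_0$, so $\theta^0$ is independent of $\F$. The failure probability tends to zero by \eqref{relabel} and Proposition \ref{prop:apriori}(a). Combining \eqref{relabel} and \eqref{gV} gives the formula for $H(\vartheta_j)$ in (i). To obtain $\theta$ and the formula for $\xi_j$, apply Proposition \ref{prop:comp} to $V_*$. Here $g_{V_*}=\bb+O(\sqrt\delta)$ on $I_{\sqrt\delta}$.

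For (ii), note that w.h.p.
\[
\int_0^\pi(H+\ell-H^0)\phi=\pi\sum_{j\le N}\int_{\theta_j^0}^{\vartheta_j}\phi .
\]
By (i) and \eqref{relabel}, the right side is a Riemann sum for $\int(g_N+\ell)\phi$, up to $o(1)$.

For (iii), take $U(u)=g_V(u)+(\frac n2-N)u$, with $U=0$ on the exceptional event above, and use \eqref{gV}. On $(\pi,2\pi)$, the function $H-H(0)$ is determined by the points in that arc.

For (iv), \eqref{force} shows that $U(u)-U(\frac\pi2)$ is, up to $o(1)$ in probability and uniformly in $u$, the sum of $\langle H,\phi\rangle$ and an independent centered Gaussian variable. Here
\[
\phi=\pi^{-2}\int_{I_\delta}\big(\Sigma(u,s)-\Sigma(\tfrac\pi2,s)\big)w_s\,ds
\]
is $C\delta^{-3}$-Lipschitz. Truncating the Fourier series of $\phi$ at degree $n^{1/100}$ changes $\langle H,\phi\rangle$ by at most $C\|H\|_\infty\delta^{-3}n^{-1/100}$, which tends to zero in probability. By Lemma \ref{lem:CM}(b), the probability in (iv) is at least $\frac12-o(1)$.
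\end{proof}

\section{Extremes of the Circular Ensemble}\label{sec:circle}

For the C$\beta$E and an arc $I$, put
\[
M_n^\pm(I)=\max_{\vartheta_k\in I}\big(\pm H(\vartheta_k)\big)-m_n .
\]
Let $\mu^\pm$ be the critical chaos measures of $\pm X$, defined as in \eqref{chaos}. By their definition, adding a continuous function $f$ to $X$ multiplies $\mu^\pm$ by $e^{\pm\gamma f}$.

\subsection{One-Sided Extremes}

The results of \cite{PZ} concern the Pr\"ufer phase. We need them at the eigenvalues, and jointly with the field.

\begin{proposition}\label{prop:one}
There is $c_0=c_0(\beta)>0$ with the following property. For either sign and for disjoint arcs $J_1,\dots,J_m$, the vector $(H,(M_n^\pm(J_i))_i)$ converges in law to $(X,(M^\pm(J_i))_i)$, where
\[
\PP\big(M^\pm(J_i)\le x_i\text{ for all }i\,\big|\,X\big)=\exp\Big(-c_0\sum_ie^{-\gamma x_i}\mu^\pm(J_i)\Big).
\]
\end{proposition}

\begin{proof}
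Reflection maps $H(\theta)$ to $-H(-\theta)$, so we treat only the minus sign.

\textbf{Step 1: From the phase to the eigenvalues.} We show that there is a nonincreasing function $\Lambda$ such that, at its continuity points,
\begin{equation}\label{Lambda}
\PP\big(M_n^-(J_i)\le x_i\text{ for all }i\big)\to\EE\exp\Big(-\sum_i\Lambda(x_i)\mu^-(J_i)\Big).
\end{equation}
Use the notation of Theorem \ref{thm:PZ}, with $n+1$ points. Let $\{\cdot\}\in[0,2\pi)$ denote the remainder modulo $2\pi$, and put
\[
Q(\theta)=\varphi_n(\theta)-\{(n+1)\theta+\varphi_n(\theta)-\omega\}.
\]
Then $Q=-2H$ at the points, and $Q=-2H-\pi$ decreases between them. On any deterministic interval of length $O(1/n)$, both $\varphi_n$ and $Q$ are $O(\sqrt{\log n})$ in probability, since the phase is increasing. So we may replace $2M_{n+1}^-(J)$ by $\sup_JQ-2m_n$, and we may move the endpoints of $J$ by $O(1/n)$. By stationarity, changing $\omega$ has the same effect in law as a rotation by $O(1/n)$. Therefore we may also freeze $\omega$ at any deterministic value, at a uniform cost $o(1)$.

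For $d\in C[-2\pi k,0]$ and $w\in\mathbb R$, define
\[
W(d,w)=\sup_s\big(d(s)-\{s+d(s)+w\}\big).
\]
Since $nv_i\in2\pi\mathbb Z$, the supremum of $Q-2m_n$ over the $i$th window is given by this formula with $d=d_i$ and with $w$ replaced by $v_i+2m_n-\omega+s/n$. The integer part is monotone. Hence, if $d$ and $w$ are perturbed by functions bounded by $\epsilon$, the supremum stays between
\begin{equation}\label{perturb}
W(d,w-2\epsilon)-3\epsilon\qquad\text{and}\qquad W(d,w+2\epsilon)+3\epsilon .
\end{equation}
Values of $d$ below $2x$ do not affect the event $\{W>2x\}$. So the closeness of $e^d$ in Theorem \ref{thm:PZ}(iii) is enough to apply \eqref{perturb}. Put
\[
\Lambda_{k,K}(x,w)=\mathfrak p_k\{d:|\max d|\le K,\ W(d,w)>2x\},
\]
\[
\overline\Lambda(x)=\limsup_{K}\limsup_k\sup_w\Lambda_{k,K}(x,w),\qquad
\underline\Lambda(x)=\liminf_{K}\liminf_k\inf_w\Lambda_{k,K}(x,w).
\]
By Theorem \ref{thm:PZ}(ii) and (iii), these are finite, and windows with $\max d_i>K$ are negligible as $K\to\infty$. Points near the endpoints of an arc are negligible because $\mu^-$ has no atoms.

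Let $J$ be an arc of length $\epsilon$, and put $\mathcal L(\lambda)=\EE[1-e^{-\lambda\mu^-(J)}]$. For any prescribed $w$, we can freeze $\omega$ so that $v_i+2m_n-\omega$ is within $2\epsilon$ of $w$ for all windows meeting $J$. Theorem \ref{thm:PZ}(iii) and \eqref{perturb} then give
\[
\mathcal L\big(\overline\Lambda(x+C\epsilon)\big)\le\liminf_n\PP(M_n^-(J)>x)\le\limsup_n\PP(M_n^-(J)>x)\le\mathcal L\big(\underline\Lambda(x-C\epsilon)\big).
\]
As $\mathcal L$ is strictly increasing and $\epsilon$ is arbitrary, $\overline\Lambda$ and $\underline\Lambda$ agree at their continuity points. Let $\Lambda$ be their common right-continuous version. At these points $\Lambda_{k,K}(x,w)$ approaches $\Lambda(x)$ uniformly in $w$. So the same two bounds give \eqref{Lambda} for arbitrary arcs. Since $\varphi_n-2\pi\le Q\le\varphi_n$, Theorem \ref{thm:PZ}(ii) also gives
\begin{equation}\label{bounded}
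C_0e^{-\gamma\pi}\le e^{\gamma x}\Lambda(x)\le C_0 .
\end{equation}

\textbf{Step 2: $\Lambda$ is exponential.} Fix an integer $R\ge2$. Let $J$ be an arc of length $2\pi/m$, and let $J^+$ be the concentric arc that is $R$ times as long. A logarithmic cutoff gives a smooth $0\le f_0\le1$ with $f_0=1$ on $J$, $f_0=0$ off $J^+$, and $(f_0,f_0)_*\le C/\log R$. Its mean $\bar f$ is at most $R/m$. Put $f=f_0-\bar f$ and
\[
\mathcal E=\{M_n^-(J)>x,\ M_n^-(\T\setminus J^+)\le y\}.
\]
For almost every $(x,y,s)$, all the levels below are continuity points of $\Lambda$. By \eqref{Lambda}, the probability of $\mathcal E$ after the field is shifted by $-sf$ tends to
\[
P(s)=\EE\Big[\big(1-e^{-\Lambda(x-s+s\bar f)\mu^-(J)}\big)\,e^{-\Lambda(y+s\bar f)\mu^-(\T\setminus J^+)}\Big].
\]
Lemma \ref{lem:CM}(a) and the Cauchy--Schwarz inequality give
\[
P(0)^2\le P(s)P(-s)e^{Cs^2/\log R}.
\]
By rotation invariance, $mP(s)$ is the expectation of the sum of the bracket over $m$ rotated copies of $J$. This sum is bounded uniformly in $m$. Indeed, at most $2R+2$ copies have $\mu^-(J^+)>\frac12\mu^-(\T)$, and the others contribute at most $C\mu^-(\T)e^{-c\mu^-(\T)}$ in total. As $\mu^-$ has no atoms, dominated convergence gives
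\[
mP(s)\to\Lambda(x-s)\,\EE\big[\mu^-(\T)e^{-\Lambda(y)\mu^-(\T)}\big]\qquad(m\to\infty).
\]
Letting $R\to\infty$, we get $\Lambda(x)^2\le\Lambda(x-s)\Lambda(x+s)$. By right continuity this holds for all $x$ and $s$. So $\log\Lambda(x)+\gamma x$ is convex on $\mathbb R$. It is bounded by \eqref{bounded}, hence constant. Thus $\Lambda(x)=c_0e^{-\gamma x}$.

\textbf{Step 3: The joint law.} Let $f$ be a mean-zero trigonometric polynomial, and let $(X,M^-)$ be a subsequential limit. Use Lemma \ref{lem:CM}(a), and approximate $f$ by step functions in \eqref{Lambda}. The same lemma for $2f$ gives uniform integrability. We obtain
\begin{align*}
\EE\big[e^{(X,f)_*-\frac12(f,f)_*}\one\{M^-(J_i)\le x_i\ \forall i\}\big]
&=\EE\exp\Big(-c_0\sum_ie^{-\gamma x_i}\int_{J_i}e^{-\gamma f}d\mu^-\Big)\\
&=\EE\Big[e^{(X,f)_*-\frac12(f,f)_*}\exp\Big(-c_0\sum_ie^{-\gamma x_i}\mu^-(J_i)\Big)\Big].
\end{align*}
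The second equality is the Cameron--Martin theorem. These identities determine the conditional law given $X$.
\end{proof}

\subsection{Two-Sided Extremes}

\begin{lemma}\label{lem:sing}
Almost surely, $\mu^+$ and $\mu^-$ are mutually singular.
\end{lemma}

\begin{proof}
The geometric mean $\sqrt{\mu^+\mu^-}$ does not change when a trigonometric polynomial is added to $X$. By Kolmogorov's zero-one law it is deterministic. By rotation invariance it is a multiple of Lebesgue measure. It therefore suffices to show that $\mu^+$ has no absolutely continuous part.

By rotation invariance, the derivative of $\mu^+$ at $0$ exists and is finite almost surely. Adding to $X$ a smooth mean-zero $f$ with $f(0)=1$ multiplies this derivative by $e^\gamma$. Such $f$ exist with $(f,f)_*$ arbitrarily small. So the law of the derivative is invariant under multiplication by $e^\gamma$, and the derivative vanishes.
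\end{proof}

From now on $n=2N+2\lceil(\log N)^2\rceil$. A \emph{dyadic arc} has endpoints that are dyadic multiples of $\pi$.

\begin{proposition}\label{prop:two}
On dyadic arcs, $(H,M_n^+,M_n^-)$ converges in law to $(X,M^+,M^-)$, where $M^+$ and $M^-$ are conditionally independent given $X$.
\end{proposition}

\begin{proof}
Use the coupling of Proposition \ref{prop:couple}. For dyadic arcs $J$ with closure in $(0,\pi)$, put $M_N^{0,\pm}(J)=\max_{\hth_j\in J}(\pm\xi_j^0)-m_n$. Pass to a subsequence along which
\[
(H,G,H^0,M_n^\pm,M_N^{0,\pm})\ \xrightarrow{\ d\ }\ (X,G,X^0,M^\pm,M^{0,\pm}).
\]
Put $g=\mathcal AX+G$ and $g_*=g(\frac\pi2)$. The process $G$ is independent of $(X,M^\pm)$. By Proposition \ref{prop:couple}(ii), $X^0=X-g$ on $(0,\pi)$.

By Proposition \ref{prop:one}, $M^\pm$ tends to $-\infty$ on arcs shrinking to a fixed point. So Proposition \ref{prop:couple}(i) shows that $M^\pm$ on $(0,\pi)$ is a function of $(M^{0,\pm},g)$. Indeed, $M^\pm(J)$ is the limit of $\max_{J'}(M^{0,\pm}(J')\pm g(u_{J'}))$ over finer and finer dyadic partitions of $J$, with $u_{J'}\in J'$.

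By Proposition \ref{prop:couple}(iii), $(X^0,M^{0,\pm})$ is independent of
\[
\Big(g-g_*,\ \ (X-g_*)|_{(\pi,2\pi)},\ \ (M^\pm\mp g_*)|_{(\pi,2\pi)}\Big).
\]
Let $\mathcal H$ be the $\sigma$-field generated by $X^0$ and the first two entries. Given $\mathcal H$, the families $M^{0,\pm}$ and $(M^\pm\mp g_*)|_{(\pi,2\pi)}$ are independent.

Now $\mathcal H$ determines $X-g_*$ off $\{0,\pi\}$. It thus determines $X-g_*$ on $\T$, because no nonzero element of $\mathsf H^{-1/4}$ has finite support. Since $X$ has mean zero, $\mathcal H$ determines $g_*$, and then $X$, $g$ and $G$. So $\mathcal H=\sigma(X,G)$. As $G$ is independent of $(X,M^\pm)$, we conclude that, given $X$, the restrictions of $(M^+,M^-)$ to the two half circles are independent.

By rotation invariance, the same holds for every pair of opposite dyadic half circles. Splitting by such pairs one at a time shows that, given $X$, the pairs $(M^+(J_i),M^-(J_i))$ are independent for the $2^p$ dyadic arcs $J_i$ of generation $p$.

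Let $x^\pm$ be dyadic step functions, constant on these arcs. Put
\[
P_i^\pm=\PP(M^\pm(J_i)>x^\pm\mid X)=1-\exp\big(-c_0e^{-\gamma x^\pm}\mu^\pm(J_i)\big).
\]
Given $X$, the probability that $M^\pm(J_i)\le x^\pm$ for all $i$ and both signs is
\[
\prod_i(1-P_i^+-P_i^-+q_i),\qquad\text{where }0\le q_i\le\min(P_i^+,P_i^-).
\]
This probability does not depend on $p$. As $p\to\infty$, we have $\max_iP_i^\pm\to0$ because there are no atoms, and $\sum_iq_i\to0$ by Lemma \ref{lem:sing}. So the probability equals
\[
\exp\Big(-c_0\int e^{-\gamma x^+}d\mu^+-c_0\int e^{-\gamma x^-}d\mu^-\Big).
\]
This identifies every subsequential limit.
\end{proof}

\section{Eigenvalue Rigidity}\label{sec:rigid}

We continue to work with the coupling of Proposition \ref{prop:couple}.

\subsection{Bulk Rigidity: Identification of the Limit}

\begin{proposition}\label{prop:bulk}
Let $\epsilon<\pi/2$ be a positive dyadic multiple of $\pi$. Put $Z_\epsilon^\pm=\int_{I_\epsilon}e^{\pm\gamma\bb}\sin\theta\,d\mu_J^\pm$ and $c_\beta=8c_0$. Then
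\[
\PP\Big(\max_{\hth_j\in I_\epsilon}\xi_j\le m_N+x,\ \max_{\hth_j\in I_\epsilon}(-\xi_j)\le m_N+y\Big)
\to\EE\,e^{-c_\beta(e^{-\gamma x}Z_\epsilon^++e^{-\gamma y}Z_\epsilon^-)} .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:couple}(i), $\xi_j=H(\vartheta_j)+(\bb-g_N)(\hth_j)+o(1)$ uniformly on $I_\epsilon$, w.h.p. Also $e^{\gamma(m_n-m_N)}\to4$. The function $g_N$ converges in law to $g=\mathcal AX+G$, jointly with the convergence in Proposition \ref{prop:two}, and $G$ is independent of $(X,M^\pm)$. Approximating $\bb-g$ by step functions, we find that the limit is
\[
\EE\exp\Big(-4c_0e^{-\gamma x}\int_{I_\epsilon}e^{\gamma(\bb-g)}d\mu^+-4c_0e^{-\gamma y}\int_{I_\epsilon}e^{-\gamma(\bb-g)}d\mu^-\Big).
\]
By Proposition \ref{prop:couple}(ii) and Lemma \ref{lem:CM}(c), $X-g$ has the law of $X^J$ on $(0,\pi)$. We may therefore take $X^J=X-g$. The covariance of $X^J$ minus that of $X$ is $\beta^{-1}\log(2\sin\frac{\theta+u}2)$, and $\gamma^2/2=\beta$. So the limit \eqref{chaos} exists and satisfies
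\[
e^{\mp\gamma g}\mu^\pm=2\sin\theta\,\mu_J^\pm .
\]
This gives the stated formula.
\end{proof}

\subsection{Edge Rigidity: The Edges Do Not Contribute}

\begin{proposition}\label{prop:edge}
For every $K>0$,
\[
\lim_{\epsilon\to0}\limsup_{N\to\infty}\PP\Big(\max_{\hth_j\notin I_\epsilon}|\xi_j|>m_N-K\Big)=0 .
\]
\end{proposition}

\begin{proof}
Proposition \ref{prop:apriori}(b) covers the indices with $\hth_j\notin I_{\sqrt\delta}$. For the others, we may replace $\xi$ by $\xi^0$, because $\bb$ is bounded. We treat $+\xi^0$, since the other sign is identical.

Let $j^*$ maximize $\xi_j^0$ over $\hth_j\in I_{\sqrt\delta}\setminus I_\epsilon$. The pair $(j^*,\xi^0_{j^*})$ is independent of $U$. By Proposition \ref{prop:couple}(iv),
\[
\tfrac13\PP(\xi^0_{j^*}>m_N-K)\le\PP\big(\xi^0_{j^*}>m_N-K,\ U(\hth_{j^*})-U(\tfrac\pi2)\ge-1\big).
\]
On the last event, parts (i) and (iii) of that proposition give $H(\vartheta_{j^*})>m_N-K-2+g_N(\frac\pi2)$, outside an event of probability $o(1)$. Let $E_\epsilon$ be the $2\epsilon$-neighbourhood of $\{0,\pi\}$ in $\T$. For any $K'>0$, the right side is thus at most
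\[
\PP\big(M_n^+(E_\epsilon)>-K-K'-C\big)+\PP\big(g_N(\tfrac\pi2)<-K'\big)+o(1).
\]
Let $N\to\infty$, then $\epsilon\to0$, then $K'\to\infty$. The first term vanishes by Proposition \ref{prop:one}, since $\mu^+$ has no atoms. The second vanishes because $g_N(\frac\pi2)$ is tight.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}: The Extremes of $h_N(x)$}

Let $\epsilon\to0$ in Propositions \ref{prop:bulk} and \ref{prop:edge}. Monotone convergence gives
\begin{equation}\label{xi}
\PP\Big(\max_j\xi_j\le m_N+x,\ \max_j(-\xi_j)\le m_N+y\Big)\to\mathcal P(x,y).
\end{equation}
The error from discarding the edges tends to zero with $\epsilon$, uniformly in $x,y\ge0$. Each $Z_\epsilon^\pm$ is finite. Hence $\mathcal P(x,x)\to1$ as $x\to\infty$, which means that $Z^\pm<\infty$ almost surely. Positivity follows from Theorem \ref{thm:GMC}.

The function $h_N$ decreases between the points, and it jumps from $-\xi_j-\frac\pi2$ to $-\xi_j+\frac\pi2$ at $\lambda_j$. Therefore $\sup(\pm h_N)=\frac\pi2+\max_j(\mp\xi_j)$, and \eqref{xi} is the assertion of the theorem. \qed

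\subsection{Proof of Theorem \ref{thm:main}: The Limit Law for Rigidity}

Taylor's formula for the cosine gives
\[
|\Delta_j-\xi_j|\le\frac{C\xi_j^2}{\min(j,N+1-j)} .
\]
By Proposition \ref{prop:apriori}(a), w.h.p.\ this is $O(1/\log N)$ for all $j$ with $\min(j,N+1-j)>(\log N)^3$.

Now let $j\le(\log N)^3$. If $\xi_j\ge0$, then $|\Delta_j|\le C(\log\log N)^2$ by Proposition \ref{prop:apriori}(c). If $\xi_j<0$, then $|\Delta_j|\le|\xi_j|$, because the sine increases on $[0,\frac\pi2]$. By Proposition \ref{prop:apriori}(b), both $|\Delta_j|$ and $|\xi_j|$ are therefore at most $(1-c')m_N$ for these indices, w.h.p. The right edge is symmetric.

Since $\mathcal P$ is continuous, \eqref{xi} holds with $\Delta_j$ in place of $\xi_j$. Taking $x=y$ gives the last statement of the theorem. \qed

\appendix
\section{Results Quoted from the Literature}\label{app}

\begin{theorem}[{\cite{KN}, in the form given in \cite[Section 2]{Kil}}]\label{thm:KN}
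Let $t=0$. Let $\alpha_k\in(-1,1)$, $k\ge0$, be independent, with densities proportional to $(1-x)^{s_k-1}(1+x)^{s_k'-1}$, where
\[
(s_k,s_k')=\begin{cases}(\frac{\beta k}4+b+1,\ \frac{\beta k}4+a+1),&k\text{ even},\\[1mm]
(\frac{\beta(k-1)}4+a+b+2,\ \frac{\beta(k+1)}4),&k\text{ odd}.\end{cases}
\]
Define $\Psi_0(\theta)=\theta$ and $\Psi_{k+1}=\Psi_k+\theta-2\arg(1-\alpha_ke^{i\Psi_k})$. Each $\Psi_k$ is increasing and vanishes at $0$. If $\Psi_{2N-1}(\theta_j)=(2j-1)\pi$ for $1\le j\le N$, then $(-\cos\theta_j)_j$ has the law \eqref{density}.
\end{theorem}

\begin{theorem}[\cite{DRSV,JS,Pow}]\label{thm:GMC}
For the field $X$ on $\T$, the limits $\mu^\pm$ defined as in \eqref{chaos} exist in probability and do not depend on the mollifier. Almost surely they are finite, have no atoms, and give positive mass to every open arc.
\end{theorem}

The C$\beta$E with $n$ points has density proportional to $\prod_{k<l}|e^{i\vartheta_k}-e^{i\vartheta_l}|^\beta$. Let $\Phi_n^*$ be the reversed orthogonal polynomial in its Killip--Nenciu model, and put $\varphi_n(\theta)=-2\operatorname{Im}\log\Phi_n^*(e^{i\theta})$. We use the following facts from \cite[Section 2]{CMN}. The process $\varphi_n$ is stationary on $\T$, centered, and has variance $O(\log n)$. The phase $(n+1)\theta+\varphi_n(\theta)$ is increasing. With $\omega$ an independent uniform angle, the C$\beta$E with $n+1$ points satisfies
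\[
\prod_k\big(1-e^{i(\theta-\vartheta_k)}\big)=\Phi_n^*(e^{i\theta})\big(1-e^{i((n+1)\theta+\varphi_n(\theta)-\omega)}\big),
\]
and the same identity holds for the logarithms.

\begin{theorem}[\cite{CMN,PZ,LNPZ}]\label{thm:PZ}
\begin{itemize}
\item[(i)] For the C$\beta$E, $\sup_\T(\pm H)-m_n$ is tight.
\item[(ii)] There is $C_0>0$ such that $\PP(\max\varphi_n\le2m_n+2x)\to\EE\exp(-C_0e^{-\gamma x}\mu^-(\T))$.
\item[(iii)] For an integer $k$ and $1\le i\le\lceil n/k\rceil$, put $v_i=2\pi ik/n$ and $d_i(s)=\varphi_n(v_i+s/n)-2m_n$, for $s\in[-2\pi k,0]$. There are deterministic measures $\mathfrak p_k$ on $C[-2\pi k,0]$ with the following property. Fix $K,\epsilon>0$. Consider the points $(v_i,d_i)$ and a Poisson process with random intensity $\mu^-\otimes\mathfrak p_k$, both restricted to $\{|\max d|\le K\}$. They can be coupled so that, with probability tending to one as $n\to\infty$ and then $k\to\infty$, there is a bijection between them under which
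\[
\operatorname{dist}(v,v')+\|e^d-e^{d'}\|_\infty\le\epsilon .
\]
\end{itemize}
\end{theorem}

Part (i) is \cite[Theorem 1.2]{CMN}. Parts (ii) and (iii) are the case $\sigma=i$ of the theorems in \cite[Section 1]{PZ} on the maximum of $\varphi_n$ and on the point process $\mathrm{Ex}_n^{k_1}$. There they are stated with a derivative martingale limit $\mathcal D_\infty$ in place of $\mu^-$. By \cite[Theorem 1.9]{LNPZ}, $\mathcal D_\infty$ is a deterministic multiple of the critical chaos on the circle. We have absorbed this multiple into $C_0$ and $\mathfrak p_k$.

\end{document}
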